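# Chromatic secant hypersurfaces and the ideal of sums of nine cubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdesselam, Ikenmeyer and Royle wrote the equation of the cubic threefolds that are sums of seven cubes as a single bracket monomial, which vanishes for a graph-colouring reason. We determine all secant hypersurfaces of Veronese varieties that have such an equation, answering their question. We then pass from cubic threefolds to cubic fourfolds. We prove that the ideal of sums of nine cubes in six variables is generated by two invariants, of degrees 10 and 28, and we give two determinantal formulas for the second generator.

## 1. Known results and new results

We work over $\mathbb C$. Let $V$ be the space of linear forms in $x_0,\dots,x_n$.

A *bracket monomial* $\mu$ for forms of degree $d$ is a product of $(n+1)\times(n+1)$ determinants in $m$ vector variables, called letters, each of which occurs $d$ times. It defines an invariant $[\mu]$ of degree $m$ on $S^dV$, characterized by
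$$[\mu](l_1^d+\dots+l_k^d)=\sum_{c:\{1,\dots,m\}\to\{1,\dots,k\}}\mu(l_{c(1)},\dots,l_{c(m)}).$$
The *graph* of $\mu$ joins two letters when they share a bracket. If this graph is not $k$-colourable, then $[\mu]$ vanishes on the secant variety $\sigma_k(v_d(\mathbb P^n))$.

Following [AIR], call $(k,d,n)$ *chromatic* if $\sigma_k(v_d(\mathbb P^n))$ is a hypersurface whose equation is a single $[\mu]$ with a graph of chromatic number $k+1$.

### Hypersurfaces

Ottaviani [O] showed that $\sigma_7(v_3(\mathbb P^4))$ has degree 15, and that the cube of its equation is a $45\times45$ determinant. The main theorem of [AIR] gives the equation itself and shows that $(7,3,4)$ is chromatic.

That paper also shows that $(n,2,n)$, $(k,2k,1)$, $(3,3,2)$, $(5,4,2)$ and $(9,4,3)$ are chromatic, and that $(14,4,4)$ is not. It asks how general the phenomenon is, and leaves infinitely many hypersurfaces undecided. We decide them all.

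**Theorem A.** *The chromatic triples are exactly*
$$(n,2,n),\quad(k,2k,1),\quad(3,3,2),\quad(7,3,4),\quad(5,4,2),\quad(9,4,3),\quad(9,6,2).$$

The case $(9,6,2)$ and the completeness of the list are new.

### Cubic fourfolds

Let $n=5$, and let $\Sigma\subset S^3V$ be the cone over $\sigma_9(v_3(\mathbb P^5))$. This is the largest proper secant variety, and it has codimension two [AH]. The best previous results I know are the following.

- The unique invariant $I$ of degree 10 vanishes on $\Sigma$ [CHILO, Lemma 3.1].
- The invariant $I$ defines the Iliev–Ranestad divisor [J].
- Numerical computations in [CHILO] indicate that $\Sigma$ has degree 280 and is a complete intersection of type $(10,28)$. Jelisiejew [J, §1] records "strong evidence" for the complete intersection property.

I know of no earlier proof of this property, and of no earlier formula for a second generator.

Write $F=\sum F_{abc}x_ax_bx_c$ with $F_{abc}$ symmetric. We recall in §3.1 that
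$$I=[(abcdef)(abcghi)(adeghj)(bdfgij)(cefhij)].\tag{1}$$
Put $\beta=\partial I/\partial F_{000}$. Let $\operatorname{Hess}I$ be the determinant of the $56\times56$ matrix of second derivatives of $I$.

Define a symmetric $60\times60$ matrix $K$, indexed by $(ij,a)$ with $1\le i<j\le5$ and $0\le a\le5$, by
$$K_{(ij,a),(kl,b)}=\sum_{m=1}^5\epsilon_{ijklm}F_{mab},$$
where $\epsilon$ is the alternating symbol. Delete the rows and columns $(12,2),(12,1),(13,1),(14,1),(15,1)$, and call the resulting $55\times55$ matrix $K'$. It is a Koszul flattening in the sense of [O, LO], and it contains Ottaviani's matrix as the block $a,b\ge1$.

**Theorem B.** *There is an $SL_6$-invariant $J$ of degree 28 with the following properties.*

1. *The prime ideal of $\Sigma$ is $(I,J)$. In particular, $\sigma_9(v_3(\mathbb P^5))$ is a complete intersection of degree 280.*
2. *$\det K'\equiv\beta^3J\pmod I$.*
3. *$\operatorname{Hess}I\equiv cJ^{16}\pmod I$ for a constant $c\ne0$.*

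*Consequently, a cubic $F$ in six variables is a limit of sums of nine cubes if and only if $I(F)=(\operatorname{Hess}I)(F)=0$.*

A second generator is determined only up to scale and modulo $I$. Part 2 therefore gives the generator itself, rather than a power of it, as the exact quotient $\det K'/\beta^3$ in $\mathbb C[S^3V]/(I)$. We do not claim that $J$ is a single bracket monomial.

The arguments below use no computer calculations, although some of the cited results do.

We use one standard consequence of polarization.

**(P)** If a set spans a vector space, then no nonzero form of degree at most $k$ vanishes on all linear combinations of $k$ elements of that set.

## 2. Proof of Theorem A

### 2.1 Reduction to two cases

Let $(k,d,n)$ be chromatic, with monomial $\mu$. Each letter has at most $dn$ neighbours, so $k\le dn$.

There is no hypersurface with $d=1$. The hypersurfaces with $d=2$ or $n=1$ are the two infinite families in the theorem. So assume $d\ge3$ and $n\ge2$. By the Alexander–Hirschowitz theorem [AH], either the triple is one of $(7,3,4),(5,4,2),(9,4,3),(14,4,4)$, all decided in [AIR], or
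$$\binom{n+d}{d}=(n+1)k+1.\tag{2}$$

If $d=3$, multiplying (2) by 6 shows that $n+1$ divides 6. Since $56\not\equiv1\pmod 6$, only $(3,3,2)$ remains.

If $d\ge4$, then (2) and $k\le dn$ give
$$\frac1d\left(\binom{n+d}{d}-1\right)\le n(n+1).$$
The left side increases with $d$, by convexity. The inequality fails for $(d,n)=(10,2),(6,3),(5,4)$. For $d=4$ it reads $n^3+10n^2-61n-46\le0$, which fails for $n\ge5$.

This leaves $n=2$ with $4\le d\le9$, and $(d,n)=(4,3),(5,3),(4,4)$. Among these, (2) holds only for the triples $(9,6,2)$ and $(18,9,2)$.

### 2.2 The triple $(18,9,2)$ is not chromatic

Suppose it is. The graph is connected because $[\mu]$ is irreducible. It has maximum degree at most 18 and chromatic number 19, so by Brooks' theorem it is complete on 19 vertices. Hence $[\mu]$ has degree 19.

Evaluate its polarization at $l_1^9,\dots,l_{19}^9$. This gives a nonzero symmetric polynomial $P(l_1,\dots,l_{19})$, of degree 9 in each argument, which vanishes when two arguments coincide. We rule out $P$ by a moving-curve argument of the kind used in [ABCH].

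Choose a general set $Z$ of 19 points in $\mathbb P^2$. Then $P(Z)\ne0$, and $Z$ lies on a smooth quintic $C$, of genus 6.

The polynomial $P$ descends to a section of a line bundle on the symmetric power $C^{(19)}$. This bundle has class $\sum_x(x+C^{(18)})$, where $x$ runs over the 45 points of a divisor of $\mathcal O_C(9)$. Each $x+C^{(18)}$ cuts a hyperplane on the linear system $|Z|$. So $P$ restricts to a nonzero form of degree 45 on $|Z|$.

This form vanishes on all nonreduced divisors. As $Z$ is very ample, these make up the dual hypersurface of a smooth curve of degree 19 and genus 6. That hypersurface has degree $2\cdot19+2\cdot6-2=48>45$, a contradiction.

### 2.3 The triple $(9,6,2)$ is chromatic

By [AIR, §5], the monomial
$$\nu=(pqr)^2(pst)(psu)(qsu)(qtu)(rst)(rtu)$$
gives a nonzero multiple of the catalecticant of ternary quartics. Equivalently, the sum of $\nu$ over all orderings of a set $B$ of six vectors is $\gamma\,\Delta(B)^2$ with $\gamma\ne0$. Here $\Delta(B)$ is the determinant of the six quadratic monomials evaluated on $B$.

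Take four more letters $a,b,c,d$ and put
$$Q_1(x)=(abx)(cdx),\qquad Q_2(x)=(adx)(bcx),\qquad Q_3(x)=(acx)(dbx).$$
The Plücker relation gives $Q_1+Q_2+Q_3=0$. For each of the 90 maps $\pi:\{p,q,r,s,t,u\}\to\{1,2,3\}$ with fibres of size two, set
$$\mu_\pi=\nu\prod_xQ_{\pi(x)}(x).$$
Each of the ten letters occurs six times, and any two letters share a bracket. So $[\mu_\pi]$ has degree 10 and vanishes on $\sigma_9(v_6(\mathbb P^2))$. By (P), it is either zero or the equation of that hypersurface. It therefore suffices to prove $\sum_\pi[\mu_\pi]\ne0$.

Let $T$ be a set of ten vectors. For a four-element subset $A=\{a,b,c,d\}$ with complement $B$, let $\Phi(A)$ be the coefficient of $z_1^2z_2^2z_3^2$ in
$$\prod_{x\in B}\bigl(z_1Q_1(x)+z_2Q_2(x)+z_3Q_3(x)\bigr).$$
Reordering $A$ permutes the $Q_i$ up to sign, so it does not change $\Phi(A)$. Hence
$$\sum_\pi[\mu_\pi]\Bigl(\sum_{l\in T}l^6\Bigr)=24\gamma\sum_A\Delta(B)^2\Phi(A).\tag{3}$$

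Choose distinct numbers $t_1,\dots,t_5$ and write $t_{ij}=t_i-t_j$. Let $T$ consist of the vectors $p_{ij}=(1,t_i+t_j,t_it_j)$, and put $L_i(x)=t_i^2x_0-t_ix_1+x_2$. Then
$$L_k(p_{ij})=t_{ki}t_{kj},\qquad(p_{ij}\,p_{ik}\,x)=t_{kj}L_i(x).\tag{4}$$
We also have
$$\Delta(p_{ij},p_{ik},p_{il},x,y,z)=\pm t_{jk}t_{jl}t_{kl}\,L_i(x)L_i(y)L_i(z)\,(xyz),\tag{5}$$
because the matrix is block triangular in the unimodular coordinates $x_0,x_1,L_i$.

Put $\Pi=\prod_{i<j}t_{ij}^6$. View $A$ as a graph with four edges on $\{1,\dots,5\}$. There are four cases.

*Some vertex $i$ has degree three.* Then $L_i$ divides each $Q_j$ and vanishes at a point of $B$. So $\Phi(A)=0$.

*$A$ is a 4-cycle, or a triangle with a disjoint edge.* Then $B$ lies on two lines, so $\Delta(B)=0$.

*$A$ is one of the 5 stars.* Say its centre is 5. By (4) and (5),
$$\Delta(B)^2=\prod_{i<j\le4}t_{ij}^4,\qquad\Phi(A)=90\prod_{i<j\le4}t_{ij}^2\prod_{i\le4}t_{i5}^6.$$
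So each star contributes $90\Pi$.

*$A$ is one of the 60 paths.* Take $(a,b,c,d)=(p_{12},p_{23},p_{34},p_{45})$. Then
$$Q_1=t_{13}t_{35}L_2L_4,\qquad Q_2(x)=t_{42}L_3(x)\,(p_{12}\,p_{45}\,x).$$
By (4), their values on $B$ are as follows.

| $x$ | $Q_1(x)$ | $Q_2(x)$ |
|---|---|---|
| $p_{13}$ | $-t_{12}t_{13}t_{14}t_{23}t_{34}t_{35}$ | $0$ |
| $p_{35}$ | $-t_{13}t_{23}t_{25}t_{34}t_{35}t_{45}$ | $0$ |
| $p_{14}$ | $0$ | $t_{13}t_{14}t_{15}t_{24}^2t_{34}$ |
| $p_{24}$ | $0$ | $t_{14}t_{23}t_{24}^2t_{25}t_{34}$ |
| $p_{25}$ | $0$ | $t_{15}t_{23}t_{24}^2t_{25}t_{35}$ |
| $p_{15}$ | $t_{12}t_{13}t_{14}t_{25}t_{35}t_{45}$ | $t_{13}t_{14}t_{15}t_{24}t_{25}t_{35}$ |

By (5),
$$\Delta(B)=\pm t_{12}^2t_{15}^2t_{45}^2\,t_{13}t_{14}t_{23}t_{25}t_{34}t_{35}.$$

Now $\sum z_iQ_i=(z_1-z_3)Q_1+(z_2-z_3)Q_2$. The coefficient of $z_1^2z_2^2z_3^2$ is 9 in $(z_1-z_3)^3(z_2-z_3)^3$, and it is 6 in $(z_1-z_3)^2(z_2-z_3)^4$. Multiplying the entries gives
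$$\Delta(B)^2\Phi(A)=(9+6\rho)\Pi,\qquad\rho=\frac{t_{15}t_{24}}{t_{12}t_{45}}.$$
Exchanging $t_1$ and $t_2$ sends $\rho$ to $-1-\rho$. So $\rho$ has average $-1/2$ over all permutations of the $t_i$, and the paths contribute $60\cdot6\,\Pi$ in total.

Thus (3) equals $24\gamma(450+360)\Pi\ne0$, and at least one $[\mu_\pi]$ is nonzero. This proves Theorem A. ∎

## 3. Proof of Theorem B

Put $W=S^3V$ with $\dim V=6$, and $G=SL(V)$. Identify $W^*$ with the cubic polynomials on $V$, by $\langle C,l^3\rangle=C(l)$. Write
$$X=\{I=0\}\subset W,\qquad R=\mathbb C[W]/(I),\qquad C_F=dI_F\in W^*.$$
In particular, $\beta(F)=C_F(x_0)$.

We first show that $R$ is factorial, so that one equation cuts out $\Sigma$ in $X$. Elliptic curves then show that this equation has degree at least 28. Finally, the two determinants identify it.

### 3.1 Cited results

Let $U$ have dimension 6. For a general linear map $\omega:V\to\Lambda^2U^*$, the Pfaffian $\operatorname{Pf}\omega\in W^*$ defines a smooth cubic. Let $\mathfrak a_\omega\subset S=\operatorname{Sym}V^*$ be the ideal generated by the $4\times4$ Pfaffians of $\omega$.

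**(F1)** ([JPW]; see also [W, §6.4].) The ring $S/\mathfrak a_\omega$ is an Artinian reduction of the coordinate ring of the Grassmannian $G(2,6)$. It is Gorenstein with Hilbert function $(1,6,6,1)$. So $\mathfrak a_\omega$ is the apolar ideal of a cubic $F_\omega\in W$, unique up to scale. The linear strand of the minimal resolution of $\mathfrak a_\omega$ is
$$S^2U\otimes S(-4)\longrightarrow\mathfrak{sl}(U)\otimes S(-3)\longrightarrow\Lambda^4U\otimes S(-2),$$
and its left map is $Q\mapsto Q\omega$.

**(F2)** ([IR]; see also [RV, §2].) The closure of the set of cubics $F_\omega$ is an irreducible divisor, the Iliev–Ranestad divisor. By [J], its equation is the invariant $I$ of degree 10.

**(F3)** (Coble, Veneroni; see [COV, Propositions 2.1 and 2.2, Theorem 2.3].) Nine general points of $\mathbb P^5$ lie on an elliptic normal sextic $E$. The cubics singular at the nine points form a two-dimensional space $P_E$. These cubics are singular along $E$, and their common zero set is the variety $\operatorname{Sec}E$ swept out by the secant and tangent lines of $E$.

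These facts have two immediate consequences.

First, formula (1) holds. By the first fundamental theorem, $I$ is a combination of monomials with ten letters and five brackets. If such a monomial gives a nonzero invariant, each letter lies in three distinct brackets. Also, no two letters lie in the same three brackets, since exchanging them would change the sign. So the letters correspond to the ten triples of brackets, which gives (1).

Any two of these triples meet. Hence $\Sigma\subset X$, and $I(F+tl^3)$ has degree at most one in $t$. In particular,
$$I=\alpha+\beta F_{000},\tag{6}$$
where $\alpha$ and $\beta$ do not involve $F_{000}$.

Second, the differential of $\omega\mapsto\operatorname{Pf}\omega$ has image $(\mathfrak a_\omega)_3$, which is the hyperplane $F_\omega^\perp$. So the closure $Y\subset W^*$ of the Pfaffian cubics is a hypersurface with dual variety $X$. By biduality, $Y$ is the dual of $X$. Moreover, there is a dense open $G$-stable subset $X^\circ$ of the smooth locus $X_{\rm sm}$ such that

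$$\text{each }F\in X^\circ\text{ equals }F_\omega\text{ for some }\omega\text{ as in (F1), and }C_F\in\mathbb C^*\!\cdot\operatorname{Pf}\omega.\tag{7}$$

### 3.2 Factoriality

**Proposition 1.** *The element $\beta$ is prime in $R$, and $R$ is a unique factorization domain.*

*Proof.* If $\beta$ were zero, then $I$ would be invariant under translation by $x_0^3$. By $G$-invariance it would be invariant under translation by every cube. This is impossible, since cubes span $W$. As $I$ is irreducible of degree 10 and $\deg\beta=9$, the scheme
$$Z=\{I=\beta=0\}=\{\alpha=\beta=0\}$$
is a complete intersection of dimension 54.

Each component of $Z$ is stable under translation by $\mathbb Cx_0^3$. Suppose one of them lies in $\operatorname{Sing}X$. By dimension it is a component of $\operatorname{Sing}X$, so it is stable under the connected group $G$. It is then stable under translation by all cubes, which is absurd. Thus $Z\cap X_{\rm sm}$ is dense in $Z$.

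Consider the divisor
$$\mathcal Z=\{(F,g):C_F(gx_0)=0\}$$
in the smooth variety $X_{\rm sm}\times G$. It contains no fibre $\{F\}\times G$, so each of its components dominates $X_{\rm sm}$.

By (7), its general fibre is the preimage of the punctured cone over a smooth cubic under the map $G\to V\setminus0$, $g\mapsto gx_0$. This map is a locally trivial fibration with smooth connected fibres. So the general fibre of $\mathcal Z$ is reduced and irreducible, and therefore so is $\mathcal Z$.

The map $(F,g)\mapsto(g^{-1}F,g)$ identifies $\mathcal Z$ with $(Z\cap X_{\rm sm})\times G$. Hence $Z$ is irreducible and generically reduced. Being a complete intersection, it is reduced. So $\beta$ is prime in $R$.

By (6), $R[1/\beta]$ is a localization of the polynomial ring in the other 55 coefficients. Nagata's criterion says that a Noetherian domain is factorial if it becomes factorial after inverting a prime element. So $R$ is factorial. ∎

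By [AH], $\Sigma$ has codimension one in $X$. Its ideal in $R$ is therefore generated by a homogeneous prime element $J$, unique up to scale. This element is invariant, because $G$ has no nontrivial characters. By complete reducibility it lifts to an invariant polynomial, which we also call $J$.

Thus **the prime ideal of $\Sigma$ is $(I,J)$**. Put $e=\deg J$.

### 3.3 The bound $e\ge28$

For an elliptic normal sextic $E\subset\mathbb PV$, let $W_E\subset W$ be the span of the cubes of its points. By projective normality, $W_E=H^0(\mathcal O_E(3))^*$ has dimension 18. Secant varieties of curves have the expected dimension, so a general element of $W_E$ is a sum of nine cubes of points of $E$. In particular, $W_E\subset\Sigma$.

Now take a general point $\sum_{i=1}^9l_i^3$ of $\Sigma$, and let $E$ be the curve through the $l_i$ given by (F3). We claim that
$$dI_F,\ dJ_F\in P_E\qquad\text{for all }F\in W_E.\tag{8}$$
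At a point $F=\sum_{i=1}^9m_i^3$, both differentials annihilate each space $m_i^2V$. So they are cubics singular at the $m_i$. For general points $m_i$ of $E$, such cubics lie in $P_E$, by (F3) and semicontinuity. Taking closures proves (8).

Fix a basis $C_1,C_2$ of $P_E$. On $W_E$ we can write
$$dI_F\wedge dJ_F=\delta(F)\,C_1\wedge C_2,\qquad\deg\delta=e+8.$$
The form $\delta$ is nonzero, because $W_E$ contains a smooth point of $\Sigma$ and $(I,J)$ is the full ideal of $\Sigma$.

**Proposition 2.** *The form $\delta$ has four distinct irreducible factors of degree 9. Hence $e\ge28$.*

*Proof.* Let $\theta$ be one of the four square roots of $\mathcal O_E(1)$. It embeds $E$ as a plane cubic. The isomorphism $S^2H^0(\theta)\cong V^*$ then places $E$ on a Veronese surface $T_\theta\subset\mathbb PV$. These four surfaces also appear in [RV].

Put $\mathcal L=\theta^3$, so that $\mathcal L^2=\mathcal O_E(3)$. For $F\in W_E$, let $\Delta_\theta(F)$ be the determinant of the bilinear form $(s,s')\mapsto F(ss')$ on the nine-dimensional space $H^0(\mathcal L)$.

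*Step 1: $\Delta_\theta$ is irreducible of degree 9.* Its zero set is the union of the nine-dimensional spaces $(sH^0(\mathcal L))^\perp$ over $[s]\in\mathbb P^8$. This union is irreducible of dimension at most 17. So $\Delta_\theta$ is nonzero and is a power of an irreducible form. It vanishes on sums of eight cubes of points of $E$, where the bilinear form has rank at most 8. By (P), the irreducible form has degree 9.

If $s$ has reduced zero divisor $D$, then $(sH^0(\mathcal L))^\perp$ is the span $W_D$ of the cubes of the points of $D$. So a general zero of $\Delta_\theta$ lies in $W_D$ for a general $D\in|\mathcal L|$.

*Step 2: no two of the four forms are proportional.* Let $\theta'\not\cong\theta$. Then $\mathcal L'=\theta'\otimes\mathcal O_E(1)$ is not isomorphic to $\mathcal L$. So for reduced $D\in|\mathcal L|$, the evaluation map $H^0(\mathcal L')\to\mathcal L'|_D$ is an isomorphism. If $F\in W_D$ has all nine coefficients nonzero, its bilinear form on $H^0(\mathcal L')$ is diagonal and nondegenerate in these coordinates. Thus $\Delta_{\theta'}(F)\ne0$, while $\Delta_\theta(F)=0$.

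*Step 3: $\Delta_\theta$ divides $\delta$.* A general $D\in|\mathcal L|$ is the base locus of a pencil of plane cubics on $T_\theta\cong\mathbb P^2$. Each smooth member $E'$ of the pencil is an elliptic normal sextic in $\mathbb PV$.

For $F\in W_D$ we have $F\in W_{E'}\subset\Sigma$. So $dI_F$ and $dJ_F$ annihilate $W_{E'}$, that is, they vanish on $E'$. Letting $E'$ vary, they vanish on $T_\theta$.

Suppose $\delta(F)\ne0$. Then these two cubics span $P_E$, so $T_\theta\subset\operatorname{Sec}E$ by (F3). A point of $T_\theta\setminus E$ then lies on a secant or tangent line of $E$, and this line meets $T_\theta$ in length at least three. This is impossible, because $T_\theta$ is cut out by quadrics and contains no line. So $\delta(F)=0$.

The three steps give $e+8\ge36$. ∎

### 3.4 The formula for $J$

We use the following consequence of the Smith normal form over the local ring of a prime element $p\in R$.

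**(S)** If a square matrix over $R$ has corank at least $r$ at the general point of $\{p=0\}$, then $p^r$ divides its determinant.

The next lemma relates $K'$ to the linear syzygies of the apolar ideal. Such syzygies were used to study power sums in [IR, RV].

**Lemma 3.** *For $F=F_\omega\in X^\circ$, the corank of $K'(F)$ equals $\dim S^2(\ker\omega(x_0))$.*

*Proof.* Let $y_0,\dots,y_5$ be the basis of $V^*$ dual to $x_0,\dots,x_5$, and put $N=\langle y_1,\dots,y_5\rangle$. Write $\partial$ for the Koszul differential and $\iota_a$ for contraction with $x_a$. Consider the composite
$$\Lambda^3N\otimes V^*\xrightarrow{\ \partial\ }\Lambda^2N\otimes S^2V^*\xrightarrow{\ 1\otimes F\ }\Lambda^2N\otimes V.$$
Put $\eta_{kl}=\iota_l\iota_k(y_1\wedge\dots\wedge y_5)$. In the bases $\eta_{kl}\otimes y_b$ and $(y_i\wedge y_j)\otimes x_a$, the matrix of this composite is $K$.

The Koszul complex of $y_1,\dots,y_5$ on $S$ is exact in positive homological degree. So the kernel of the first map is $\partial\Lambda^4N$, with basis
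$$v_p=\sum_{1\le q\le5,\ q\ne p}\eta_{pq}\otimes y_q\qquad(1\le p\le5).$$
The deleted coordinate $(12,2)$ occurs only in $v_1$. For $p\ge2$, the deleted coordinate $(1p,1)$ occurs only in $v_p$. So the 55 retained basis vectors span a complement of $\partial\Lambda^4N$. Since $K$ is symmetric,
$$\operatorname{corank}K'=\dim(\ker K/\partial\Lambda^4N).$$

Write $\mathfrak a=\mathfrak a_\omega$. The kernel of $F:S^2V^*\to V$ is $\mathfrak a_2$. By exactness again, $\partial$ identifies $\ker K/\partial\Lambda^4N$ with the space of Koszul cycles in $\Lambda^2N\otimes\mathfrak a_2$. Put
$$Z_p=\ker\bigl(\partial:\Lambda^pV^*\otimes\mathfrak a_2\to\Lambda^{p-1}V^*\otimes\mathfrak a_3\bigr).$$
Then this space of cycles is the kernel of $\iota_0:Z_2\to Z_1$.

The linear strand of the resolution of $\mathfrak a$ has terms $Z_p\otimes S(-p-2)$ and differential $\sum_a\iota_a\otimes y_a$ [E, Chapter 7]. So $\iota_0$ is this differential evaluated at the point $x_0$. By (F1), its kernel is isomorphic to
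$$\{Q\in S^2U:Q\,\omega(x_0)=0\}=S^2(\ker\omega(x_0)).\qquad∎$$

By (7), on $X^\circ$ the skew form $\omega(x_0)$ is singular exactly when $\beta(F)=0$. We deduce three facts in $R$.

- **$\det K'\ne0$.** By Lemma 3, $K'$ is invertible on $X^\circ\cap\{\beta\ne0\}$.
- **$\beta^3$ divides $\det K'$.** The set $X^\circ\cap\{\beta=0\}$ is nonempty, because $X^\circ$ is $G$-stable and every cubic $C_F$ has a nonzero root. By Proposition 1, it is dense in the prime divisor $\{\beta=0\}$. On this set $\dim\ker\omega(x_0)\ge2$, so $K'$ has corank at least 3. Now apply (S).
- **$J$ divides $\det K'$.** For $F=l^3$, the matrix $K$ is the tensor product of a matrix of rank at most one and a contraction $\Lambda^3N\to\Lambda^2N$, which has rank at most 6. So $K$ has rank at most 54 on $\Sigma$.

The primes $\beta$ and $J$ have different degrees, so $\beta^3J$ divides $\det K'$. Hence $27+e\le55$. With Proposition 2, this gives $e=28$. After rescaling $J$, we have $\det K'=\beta^3J$ in $R$. This proves parts 1 and 2.

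### 3.5 The Hessian

Let $H_F:W\to W^*$ be the Hessian of $I$ at $F$, that is, the derivative of the map $F\mapsto C_F$.

This map sends $X$ dominantly to $Y$. So for general $F\in X$, the map $H_F$ sends $T_FX$ onto the hyperplane $T_{C_F}Y=F^\perp$. For $v\notin T_FX$, Euler's formula gives
$$\langle H_Fv,F\rangle=9\langle C_F,v\rangle\ne0.$$
Thus $H_F$ is surjective, and $\operatorname{Hess}I\ne0$ in $R$.

A general $F\in\Sigma$ lies in a space $W_E$ satisfying (8). Differentiating (8) along $W_E$ gives $H_F(W_E)\subset P_E$. So $H_F$ has corank at least $18-2=16$. By (S), $J^{16}$ divides $\operatorname{Hess}I$ in $R$. Finally,
$$\deg\operatorname{Hess}I=56\cdot8=448=16\cdot28,$$
so the quotient is a nonzero constant. This proves part 3 and completes the proof of Theorem B. ∎
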